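\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphaproposition}[alphatheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\hS}{\widehat S}
\newcommand{\hf}{\tfrac12}
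\newcommand{\la}{\lambda}
\newcommand{\Yt}{{}^\imath\mathcal Y}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the iGKLO theorem]{A short proof of the $\mathrm{i}$GKLO homomorphism theorem for shifted twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37.}
\keywords{Twisted Yangians, difference operators, Serre relations}

\begin{abstract}
Lu, Wang and Weekes represented the shifted iYangians of quasi-split ADE types by difference operators. We give a short, self-contained proof of their iGKLO homomorphism theorem which treats all quasi-split Satake diagrams together. The three families of cubic Serre relations are deduced from the quadratic relations through one identity in a free algebra, so that no triple product of difference operators has to be computed.
\end{abstract}

\maketitle
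\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The goal}
Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO} found that Yangians act by rational difference operators. Extended to shifted Yangians in \cite{KWWY14,BFN19}, these GKLO representations produce quantizations of affine Grassmannian slices. Lu, Wang and Weekes \cite{LWW25} built a twisted counterpart on the Drinfeld presentations of \cite{LWZ25,LZ24}. They attached shifted iYangians $\Yt_\mu$ to each quasi-split Satake diagram of type ADE, and they defined the truncations of $\Yt_\mu$ as its images in rings $\cA$ of difference operators.

That construction depends on the fact that certain explicit operators satisfy the relations of $\Yt_\mu$. Our goal is to prove this fact briefly and from the definitions.

\subsection{iGKLO representations}
The theorem in question is \cite[Theorem~3.6]{LWW25}.

\begin{alphatheorem}[Theorem \ref{thm:main}]\label{thm:A}
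Fix a quasi-split Satake diagram $(\I,\tau)$ of type ADE, a dominant $\tau$-invariant coweight $\la$, and an even spherical coweight $\mu\leqslant\la$ for which the parity condition \eqref{parity} holds. Then the formulas \eqref{imageH}--\eqref{imageB} determine a $\bC[\bm z]$-algebra homomorphism $\Phi_\mu^\la:\Yt_\mu[\bm z]\to\cA$.
\end{alphatheorem}

All the orientations, factorizations and inhomogeneous terms of \cite{LWW25} are included. One arrow in the printed formulas has to be reversed; see Remark~\ref{rem:compare}.

Most of the work in the original proof \cite[Section~4]{LWW25} goes into the cubic Serre relations. There, type AI is treated first through a $\mathfrak{gl}_n$ version of the algebra. The other diagrams are then compared case by case with type AI and with \cite[Appendix~B]{BFN19}, and type AIII$_{2n}$ is handled separately. Each of the two inhomogeneous Serre relations is reduced to special modes by arguments from \cite{LWZ25,LZ24}. The remaining triple commutators are expanded and matched with residues.

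For involutions without fixed vertices, such homomorphisms are also constructed in \cite{SSX25,Wa26}, again by a reduction to special modes followed by a residue computation. See \cite{BPT25} for type AI and \cite{LP26,LWW26} for $q$-analogues. In the $q$-setting, Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} recently obtained iGKLO-type representations by pulling back ordinary GKLO representations. This explains the shape of the formulas. It relies on a coaction, which they establish by verifying all the defining relations, including the Serre relations.

\subsection{One identity for three Serre relations}
Let $R_{ij}(u,v)$ be the series \eqref{R} whose coefficients appear in the quadratic relation between $B_i(u)$ and $B_j(v)$. Our main tool requires no relation among the generators.

\begin{alphaproposition}[Proposition \ref{prop:identity}]\label{prop:B}
Let $c_{ij}=-1$ and $p_k=u_k-v-\hf$. Then
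\begin{multline*}
p_1p_2\Sym\big[B_i(u_1),[B_i(u_2),B_j(v)]\big]=-R_{ii}(u_1,u_2)B_j(v)\\
+\Sym\big((p_2-1)B_i(u_2)R_{ij}(u_1,v)-p_2R_{ij}(u_1,v)B_i(u_2)\big).
\end{multline*}
\end{alphaproposition}

Once the quadratic relations hold, the first term on the right contributes only if $\tau i=i$, and the second only if $\tau i=j$. This accounts for the three forms of the Serre relation. In the iGKLO representation, $p_1p_2$ is nonzero at all the poles that occur, and so it can be cancelled. All modes of all three relations are obtained in this way. We need no reduction to special modes, no auxiliary algebra, and not even the ordinary GKLO theorem.

Several ingredients come from earlier work. Splitting $B_i(u)$ into summands and checking quadratic relations by residues is the method of \cite{GKLO,KWWY14,BFN19}. Our Lemmas~\ref{lem:exchange} and~\ref{lem:opposite} are uniform versions of identities in \cite[Section~4]{LWW25}, and the computation for distinct indices in \cite[\S4.3]{LWW25} is a homogeneous special case of Proposition~\ref{prop:B}. The factor $3t-x$ in \S\ref{ssec:serre} reflects the generating function introduced in \cite{SSX25}. The principle that Serre relations, modulo quadratic relations, are concentrated on a ``wheel'' locus is known for quantum loop algebras \cite{En00,DK00}; see \cite[Proposition~3.3]{FJM} for a version with inhomogeneous terms. What we add is the use of this principle, through an exact identity, to produce the right-hand sides of the iYangian Serre relations.

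\subsection{Organization}
Section~\ref{sec:setup} contains the definitions and the precise statement. In Section~\ref{sec:summands} we establish the commutation rules for the summands of $B_i(u)$. Theorem~\ref{thm:A} is deduced from them in Section~\ref{sec:proof}.

\section{Shifted $\mathrm{i}$Yangians and their $\mathrm{i}$GKLO representations}\label{sec:setup}

In this section, we recall the algebras of \cite{LWW25} and write the iGKLO formulas in a notation common to all vertices.

\subsection{Shifted iYangians}
Let $(c_{ij})_{i,j\in\I}$ be a Cartan matrix of type ADE, with simple roots $\alpha_i$. We write $i\leftrightarrow j$ if $c_{ij}=-1$. Let $\tau$ be a diagram automorphism with $\tau^2=\mathrm{id}$, and let $\I_0$ be its set of fixed vertices. Fix a coweight $\mu$ which is \emph{even} (all $\langle\mu,\alpha_i\rangle$ are even) and \emph{spherical} ($\mu=\mu_1+\tau\mu_1$ for a coweight $\mu_1$). We put $[X,Y]_+=XY+YX$. The symbol $\Sym$ adds to an expression its image under the exchange of the subscripts $1$ and $2$.

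\begin{dfn}[{\cite[Definition~2.2]{LWW25}}]
The algebra $\Yt_\mu$ is generated over $\bC$ by $H_i^{(r)}$ and $B_i^{(s)}$, where $i\in\I$, $r\in\bZ$ and $s>0$. Its relations of degree at most two are
\begin{align}
&H_i^{(r)}=0\quad(r<-\langle\mu,\alpha_i\rangle),\qquad H_i^{(-\langle\mu,\alpha_i\rangle)}=1,\qquad [H_i^{(r_1)},H_j^{(r_2)}]=0,\label{hh}\\
&[H_i^{(r+2)},B_j^{(s)}]-[H_i^{(r)},B_j^{(s+2)}]=\tfrac{c_{ij}-c_{\tau i,j}}2[H_i^{(r+1)},B_j^{(s)}]_+\label{hb}\\
&\hskip4.5cm+\tfrac{c_{ij}+c_{\tau i,j}}2[H_i^{(r)},B_j^{(s+1)}]_++\tfrac{c_{ij}c_{\tau i,j}}4[H_i^{(r)},B_j^{(s)}],\notag\\
&[B_i^{(s_1+1)},B_j^{(s_2)}]-[B_i^{(s_1)},B_j^{(s_2+1)}]=\tfrac{c_{ij}}2[B_i^{(s_1)},B_j^{(s_2)}]_++2\delta_{\tau i,j}(-1)^{s_1}H_j^{(s_1+s_2)},\label{bb}\\
&[B_i^{(s_1)},B_j^{(s_2)}]=\delta_{\tau i,j}(-1)^{s_1-1}H_j^{(s_1+s_2-1)}\qquad(c_{ij}=0).\label{bb0}
\end{align}
For $i\leftrightarrow j$, the Serre relations require $\Sym\big[B_i^{(s_1)},[B_i^{(s_2)},B_j^{(s)}]\big]$ to equal
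\begin{align}
&0&&\text{if }\tau i\notin\{i,j\},\label{S1}\\
&(-1)^{s_1-1}[H_i^{(s_1+s_2)},B_j^{(s-1)}]&&\text{if }\tau i=i,\label{S2}\\
&4\Sym\,(-1)^{s_1-1}\sum_{m\geqslant0}3^{-m-1}[B_i^{(s_2+m)},H_j^{(s_1+s-m-1)}]&&\text{if }\tau i=j.\label{S3}
\end{align}
Set $H_i(u)=\sum_rH_i^{(r)}u^{-r}$ and $B_i(u)=\sum_{s>0}B_i^{(s)}u^{-s}$. For $s=1$, the bracket in \eqref{S2} is defined by
\begin{equation}\label{convention}
[H_i(u),B_j^{(0)}]:=(u^2-\tfrac14)^{-1}\big([H_i(u),B_j^{(2)}]-[H_i(u),B_j^{(1)}]_+\big).
\end{equation}
\end{dfn}

Here and below, a rational function of one variable is identified with its expansion at infinity.

\subsection{Difference operators}
Let $\la\geqslant\mu$ be dominant and $\tau$-invariant. Write $\la-\mu=\sum_i\bv_i\alpha_i^\vee$ and $\bw_i=\langle\la,\alpha_i\rangle$. For $i\in\I_0$, let $\theta_i,\varsigma_i\in\{0,1\}$ be the parities of $\bv_i,\bw_i$, and let $\vartheta_i=\max\{\theta_j\mid c_{ij}\neq0\}$. For $i\notin\I_0$, put $\theta_i=\varsigma_i=\vartheta_i=0$. The \emph{parity condition} is
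\begin{equation}\label{parity}
\theta_i\theta_j=0\qquad\text{whenever }i\leftrightarrow j.
\end{equation}

Choose integers $\zeta_i,\eta_i\geqslant0$ with $\zeta_i+\zeta_{\tau i}+\theta_i=\bv_i$ and $\eta_i+\eta_{\tau i}+\varsigma_i=\bw_i$. Let $\K$ be the field of rational functions in independent variables $w_{i,r}$ and $z_{i,s}$, where $i\in\I$, $1\leqslant r\leqslant\zeta_i$ and $1\leqslant s\leqslant\eta_i$. Let $\cD$ be the skew Laurent polynomial ring over $\K$ in commuting operators $\eth_{i,r}$, where conjugation by $\eth_{i,r}$ adds $1$ to $w_{i,r}$ and fixes the other variables. With $f^-(u)=(-1)^{\deg f}f(-u)$, put
\begin{gather*}
W_i(u)=\prod_{r=1}^{\zeta_i}(u-w_{i,r}),\qquad Z_i(u)=\prod_{s=1}^{\eta_i}(u-z_{i,s}),\\
\W_i^\circ=W_iW_{\tau i}^-,\qquad \W_i=u^{\theta_i}\W_i^\circ,\qquad \Z_i=u^{\varsigma_i}Z_iZ_{\tau i}^-.
\end{gather*}
Let $S_i$ be the set of roots of $\W_i^\circ$. We call the roots $w_{i,r}$ \emph{positive} and the roots $-w_{\tau i,r}$ \emph{negative}. The sets $S_i$ are pairwise disjoint, and $S_{\tau i}=-S_i$. Denote their union by $S$.

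The ring $\cA\subset\cD$ is generated over $\bC[\bm z]=\bC[z_{i,s}]$ by the $w_{i,r}$, the $\eth_{i,r}^{\pm1}$, and the elements $(a+\frac m2)^{-1}$ and $(a\pm b+m)^{-1}$, where $m\in\bZ$, $i\in\I$, $a,b\in S_i$ and $b\neq\pm a$.

\subsection{The iGKLO homomorphism}
Orient the diagram so that $i\to j$ implies $\tau j\to\tau i$, except when $i,j\in\I_0$. Put $\wp_i=1$ if $i\leftarrow\tau i$, $\wp_i=-1$ if $i\to\tau i$, and $\wp_i=0$ otherwise. Define polynomials
\[
M_i=Z_i\prod_{j\leftrightarrow i}W_j,\qquad N_i=\Z_i\prod_{j\leftrightarrow i}\W_j,\qquad
P_i=Z_i\prod_{j\to i}\W_j\prod_{\substack{j\leftarrow i\\ i,j\in\I_0}}\frac{\W_j}{W_j},\qquad Q_i=\frac{N_i}{P_i},
\]
where all products are over $j$. Finally, let
\[
\varkappa(u)=1-\frac1{2u},\qquad \bm\varkappa(u)=1-\frac1{4u^2},\qquad \gamma_i=\sqrt{(-1)^{\deg M_i}}\,\frac{M_i(0)}{\W_i^\circ(\hf)}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{parity}. There is a unique $\bC[\bm z]$-algebra homomorphism $\Phi_\mu^\la$ from $\Yt_\mu[\bm z]=\Yt_\mu\otimes\bC[\bm z]$ to $\cA$ with
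\begin{align}
H_i(u)\mapsto{}&\Big(1+\frac{\wp_i}{4u}\Big)\frac{\bm\varkappa(u)^{\vartheta_i}N_i(u)}{\W_i(u-\hf)\W_i(u+\hf)},\label{imageH}\\
B_i(u)\mapsto{}&-\sum_{r=1}^{\zeta_i}\frac{\varkappa(w_{i,r})^{-\vartheta_i}P_i(w_{i,r}-\hf)}{(u+\hf-w_{i,r})\W_i'(w_{i,r})}\,\eth_{i,r}^{-1}\label{imageB}\\
&-\sum_{r=1}^{\zeta_{\tau i}}\frac{\varkappa(-w_{\tau i,r})^{-\vartheta_i}Q_{\tau i}(w_{\tau i,r}+\hf)}{(u+\hf+w_{\tau i,r})\W_{\tau i}'(w_{\tau i,r})}\,\eth_{\tau i,r}+\frac{\theta_i\gamma_i}u,\notag
\end{align}
where the prime denotes the derivative in $u$.
\end{thm}

\begin{rem}\label{rem:compare}
Our variables are the roots of the polynomials $W_i$ and $Z_i$ of \cite{LWW25}; they agree with the variables used there up to order and sign. The expression $\W_{i,r}(w_{i,r})$ there equals $\W_i'(w_{i,r})$. Writing out $P_i$ and $Q_{\tau i}$, for $i\notin\I_0$ and for $i\in\I_0$, turns \eqref{imageB} into the two formulas of \cite[Theorem~3.6]{LWW25}, apart from one misprint. In the second sum for $i\in\I_0$, the product over the neighbors $j\notin\I_0$ is printed with $j\to i$, whereas we have $j\leftarrow i$. The printed version would give $P_iQ_i$ a factor $\W_j^2$ in place of $\W_j\W_{\tau j}$. Then \eqref{opposite} below, which is forced by \eqref{bb}, would fail.
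\end{rem}

\section{The summands of $B_i(u)$}\label{sec:summands}

In this section, we derive the consequences of \eqref{imageH}--\eqref{imageB} on which the proof rests. From now on, $H_i(u)$ and $B_i(u)$ denote the right-hand sides of these formulas. Their coefficients visibly lie in $\cA$, so it suffices to check the relations in $\cD$.

\subsection{A uniform expression}
Let $T_{w_{i,r}}=\eth_{i,r}^{-1}$ and $T_{-w_{i,r}}=\eth_{i,r}$. For $a\in S$, conjugation by $T_a$ is written $f\mapsto T_a(f)$. It replaces $a$ by $a-1$ and fixes each element of $S\setminus\{\pm a\}$. For $a\in S_i$, put
\begin{gather*}
F_a(u)=\begin{cases}P_i(u)&\text{if $a$ is positive},\\(-1)^{\bv_i-1}Q_{\tau i}(-u)&\text{if $a$ is negative},\end{cases}\\
x_a=a-\hf,\qquad \chi_a=-\frac{\varkappa(a)^{-\vartheta_i}F_a(x_a)}{\W_i'(a)}\,T_a.
\end{gather*}
If $\theta_i=0$, let $\hS_i=S_i$. If $\theta_i=1$, let $\hS_i=S_i\sqcup\{o_i\}$, where $o_i$ is a new symbol with $-o_i=o_i$, $x_{o_i}=0$ and $\chi_{o_i}=\gamma_i$. Since $\W_{\tau i}'(-u)=(-1)^{\bv_i-1}\W_i'(u)$, we have
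\begin{equation}\label{Bsum}
B_i(u)=\sum_{a\in\hS_i}\frac1{u-x_a}\,\chi_a,\qquad B_i^{(s)}=\sum_{a\in\hS_i}x_a^{s-1}\chi_a.
\end{equation}
The degree $\deg N_i=\langle\mu,\alpha_i\rangle+2\bv_i$ is even. Hence $N_{\tau i}(u)=N_i(-u)$, and therefore
\begin{equation}\label{symmetry}
H_{\tau i}(u)=H_i(-u),\qquad F_a(u)F_{-a}(-u)=(-1)^{\bv_i-1}N_i(u)\quad(a\in S_i).
\end{equation}
We shall often use the function
\begin{equation}\label{G}
G_i(t):=2tH_i(t)=\Big(2t+\frac{\wp_i}2\Big)\frac{(t^2-\frac14)^{\vartheta_i-\theta_i}N_i(t)}{t^{2\vartheta_i}\,\W_i^\circ(t-\hf)\W_i^\circ(t+\hf)}.
\end{equation}

\begin{lem}\label{lem:poles}
\begin{enumerate}
\item The finite poles of $G_i$ are simple. They are among the points $x_a$ with $a\in\hS_i$ and $-x_a$ with $a\in\hS_{\tau i}$.
\item Let $j\leftrightarrow i$ and $b\in\hS_j$. If $b\in S_j$ or $i\in\I_0$, then $G_i(x_b+\hf)=0$.
\end{enumerate}
\end{lem}

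\begin{proof}
(1) The nonzero roots of the denominator in \eqref{G} are the distinct points $a-\hf=x_a$ and $a+\hf=-x_{-a}$, for $a\in S_i$. A pole at $0$ requires $\vartheta_i=1$. Then $\wp_i=0$, so this pole is at most simple. If moreover $\theta_i=0$, some neighbor $j$ has $\theta_j=1$, so $N_i(0)=0$ and there is no pole.

(2) For $b\in S_j$ we have $N_i(b)=0$. For $b=o_j$ and $i\in\I_0$ we have $\vartheta_i-\theta_i=1$ by \eqref{parity}. The denominator is nonzero in both cases.
\end{proof}

\subsection{Exchange relations}
The functions $h_{-1}(t)=t$, $h_0(t)=1$ and $h_2(t)=(t^2-\frac14)^{-1}$ satisfy
\begin{equation}\label{h}
(t-\tfrac c2)\,h_c(t-\hf)=(t+\tfrac c2)\,h_c(t+\hf).
\end{equation}

\begin{lem}\label{lem:Hchi}
For $b\in\hS_j$, we have
\[
(t-x_b-\tfrac{c_{ij}}2)(t+x_b+\tfrac{c_{\tau i,j}}2)\,H_i(t)\chi_b=(t-x_b+\tfrac{c_{ij}}2)(t+x_b-\tfrac{c_{\tau i,j}}2)\,\chi_bH_i(t).
\]
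\end{lem}

\begin{proof}
If $b\in S_j$, then $H_i(t)$ is $h_{c_{ij}}(t-b)\,h_{c_{\tau i,j}}(t+b)$ times a factor fixed by $T_b$. Apply \eqref{h} at $t-x_b$ and at $t+x_b$. If $b=o_j$, the claim holds because $x_b=0$, $c_{ij}=c_{\tau i,j}$ and $\chi_b\in\K$.
\end{proof}

\begin{lem}\label{lem:exchange}
For $a\in\hS_i$ and $b\in\hS_j$ with $b\neq\pm a$, we have
\[
(x_a-x_b-\tfrac{c_{ij}}2)\,\chi_a\chi_b=(x_a-x_b+\tfrac{c_{ij}}2)\,\chi_b\chi_a.
\]
\end{lem}

\begin{proof}
The statement is symmetric in $a$ and $b$. If $a=o_i$ and $b=o_j$, both sides vanish by \eqref{parity}. If $a=o_i$ and $b\in S_j$, then $\gamma_i$ is $h_{c_{ij}}(b)$ times a factor fixed by $T_b$, and we apply \eqref{h} at $t=x_b$.

Now let $a\in S_i$ and $b\in S_j$. Write $b\to a$ if $b$ is a root of $F_a$; such a root is simple, and it occurs only if $i\leftrightarrow j$. The definitions of $P_i$ and $Q_i$ describe these arrows completely. Over an arrow $j\to i$ of the diagram, $a$ and $b$ are joined by exactly one arrow, namely
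\[
a\to b\quad\text{if $i,j\in\I_0$ and $a$ is negative},\qquad b\to a\quad\text{otherwise}.
\]
(For an edge not contained in $\I_0$, this uses that $j\to i$ is equivalent to $\tau i\to\tau j$.) In particular, $b\to a$ is always equivalent to $-a\to-b$. Now
\[
\chi_a=f_a\Big(\prod_{e\in S\setminus\{\pm a\}}\phi_{a,e}\Big)T_a,\qquad
\phi_{a,e}=\begin{cases}(a-e)^{-1}&\text{if }e\in S_i,\\ a-e-\hf&\text{if }e\to a,\\ 1&\text{otherwise},\end{cases}
\]
where $f_a$ depends only on $a$ and $\bm z$. The factors $\phi_{a,-b}$ and $\phi_{b,-a}$ are the same function of $a+b$, so they contribute equally to $\chi_a\chi_b$ and $\chi_b\chi_a$. With $d=a-b$, it remains to check that
\[
(d-\tfrac{c_{ij}}2)\,\phi_{a,b}\,T_a(\phi_{b,a})=(d+\tfrac{c_{ij}}2)\,\phi_{b,a}\,T_b(\phi_{a,b}).
\]
Both sides equal $-1/d$ if $i=j$, and $d$ if $c_{ij}=0$. They equal $d^2-\frac14$ if $b\to a$, and $\frac14-d^2$ if $a\to b$.
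\end{proof}

\subsection{Opposite summands}

\begin{lem}\label{lem:opposite}
For $a\in S_i$, we have
\begin{equation}\label{opposite}
(2x_a-\tfrac{c_{i,\tau i}}2)\,\chi_a\chi_{-a}=-\Res_{t=x_a}G_i(t).
\end{equation}
If $\theta_i=1$, then also $2\gamma_i^2=\Res_{t=0}G_i(t)$.
\end{lem}

\begin{proof}
Put $x=x_a$. Since $\varkappa(a)\varkappa(1-a)=\bm\varkappa(x)^{-1}$, the definitions give
\[
\chi_a\chi_{-a}=\frac{\bm\varkappa(x)^{\vartheta_i}F_a(x)\,T_a\big(F_{-a}(-a-\hf)\big)}{(-1)^{\bv_i-1}\W_i'(a)\,T_a\big(\W_i'(a)\big)},\qquad
\Res_{t=x}G_i=\frac{(2x+\frac{\wp_i}2)\,\bm\varkappa(x)^{\vartheta_i}N_i(x)}{\W_i'(a)\,\W_i(a-1)}.
\]
Compare linear factors. The element $T_a(\W_i'(a))$ equals $-\W_i(a-1)$, except that for $\tau i=i$ the root $-a$ contributes $2x-1$ instead of $2x$. Likewise $T_a(F_{-a}(-a-\hf))$ equals $F_{-a}(-x)$, except that for $i\to\tau i$ the root $a$ contributes $-(2x-\hf)$ instead of $-(2x+\hf)$. So \eqref{symmetry} gives
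\[
\chi_a\chi_{-a}=-\rho\,\frac{\bm\varkappa(x)^{\vartheta_i}N_i(x)}{\W_i'(a)\,\W_i(a-1)},
\]
where $\rho=\frac{2x}{2x-1}$ if $\tau i=i$, $\rho=\frac{2x-1/2}{2x+1/2}$ if $i\to\tau i$, and $\rho=1$ otherwise. In every case $\rho=(2x+\frac{\wp_i}2)/(2x-\frac{c_{i,\tau i}}2)$, which proves \eqref{opposite}.

If $\theta_i=1$, then $N_i=u^{\varsigma_i}M_iM_i^-$ by \eqref{parity}, and $\varsigma_i=0$ because $\deg N_i$ is even. Thus \eqref{G} gives $\Res_{t=0}G_i=2N_i(0)/\W_i^\circ(\hf)^2=2\gamma_i^2$.
\end{proof}

\section{Proof of the $\mathrm{i}$GKLO homomorphism theorem}\label{sec:proof}

In this section, we deduce Theorem~\ref{thm:main} from Lemmas~\ref{lem:poles}--\ref{lem:opposite}. The relations \eqref{hh} hold because $H_i(u)$ has coefficients in $\K$ and leading term $u^{\langle\mu,\alpha_i\rangle}$.

\subsection{Simple fractions}
For Laurent series in $u_1^{-1},\dots,u_n^{-1}$, we write $X\equiv Y$ if $X$ and $Y$ have the same coefficient at every monomial whose exponents are all negative. A congruence may be multiplied by a polynomial, or by a series in further variables. In a fraction, the denominator always stands to the left of all difference operators.

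A \emph{simple fraction with pole} $y\in\K^n$ is a series $d/\prod_k(u_k-y_k)$ with $d\in\cD$. Its product with $u_k-y_k$ does not involve $u_k$. Hence for every polynomial $p$ over $\K$,
\begin{equation}\label{substitute}
\frac{p(u_1,\dots,u_n)\,d}{\prod_k(u_k-y_k)}\equiv\frac{p(y_1,\dots,y_n)\,d}{\prod_k(u_k-y_k)}.
\end{equation}

\begin{lem}\label{lem:cancel}
Let $X$ be a finite sum of simple fractions, and let $p$ be a polynomial that vanishes at none of their poles. If $pX\equiv0$, then $X=0$.
\end{lem}

\begin{proof}
By interpolation, there is a polynomial $q$ over $\K$ with $qp=1$ at all the poles. Then $X\equiv qpX\equiv0$ by \eqref{substitute}, and all exponents occurring in $X$ are negative.
\end{proof}

The variable $t$ is regarded as part of the coefficient ring $\cD(\!(t^{-1})\!)$, so \eqref{substitute} also holds when $p$, $d$ and the $y_k$ involve $t$. We write $\oint$ for the coefficient of $t^{-1}$, and we expand $(u+t)^{-1}$ and $(v-t)^{-1}$ in nonnegative powers of $t$. If the finite poles of $f\in\K(t)$ are simple and lie in $\K$, then $\oint t^mf=\sum_yy^m\Res_{t=y}f$ for all $m\geqslant0$. Thus
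\begin{equation}\label{residue}
\oint\frac{f(t)}{(u+t)(v-t)}=\sum_y\frac{\Res_{t=y}f(t)}{(u+y)(v-y)}.
\end{equation}

Put $\Lambda_i=\{x_a+m\mid a\in\hS_i,\ m\in\bZ\}$. This set is stable under every $T_b$, contains the poles of $G_i$, and satisfies $\Lambda_{\tau i}=-\Lambda_i$. By \eqref{Bsum}, a product of $B_{i_1}(u_1),\dots,B_{i_n}(u_n)$ in any order is a finite sum of simple fractions with poles in $\Lambda_{i_1}\times\dots\times\Lambda_{i_n}$.

\subsection{The relations (\ref{hb})--(\ref{bb0})}
The relation \eqref{hb} says that
\[
(t-v-\tfrac{c_{ij}}2)(t+v+\tfrac{c_{\tau i,j}}2)H_i(t)B_j(v)\equiv(t-v+\tfrac{c_{ij}}2)(t+v-\tfrac{c_{\tau i,j}}2)B_j(v)H_i(t)
\]
as series in $v^{-1}$. It follows from Lemma~\ref{lem:Hchi} and \eqref{substitute}.

Next, put
\begin{equation}\label{R}
R_{ij}(u,v)=(u-v-\tfrac{c_{ij}}2)B_i(u)B_j(v)-(u-v+\tfrac{c_{ij}}2)B_j(v)B_i(u).
\end{equation}
The relation \eqref{bb} says that
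\begin{equation}\label{quadratic}
R_{ij}(u,v)\equiv-\delta_{\tau i,j}\oint\frac{G_j(t)}{(u+t)(v-t)}.
\end{equation}
Expand $R_{ij}$ as a sum over $(a,b)\in\hS_i\times\hS_j$ and apply \eqref{substitute}. A pair with $b\neq\pm a$ contributes $0$, by Lemma~\ref{lem:exchange}. A pair with $b=a\in S$ contributes
\[
\frac{(u-v-1)\,\chi_a^2}{(u-x_a)(v-x_a+1)}-\frac{(u-v+1)\,\chi_a^2}{(u-x_a+1)(v-x_a)}\equiv0.
\]
Pairs with $b=-a$ exist only if $j=\tau i$. Since $\chi_ax_{-a}=-x_a\chi_a$, together they contribute
\[
\sum_{a\in\hS_i}\frac{(2x_a-\frac{c_{ij}}2)\,\chi_a\chi_{-a}}{(u-x_a)(v+x_a)}+\sum_{b\in\hS_j}\frac{(2x_b-\frac{c_{ij}}2)\,\chi_b\chi_{-b}}{(u+x_b)(v-x_b)}.
\]
By \eqref{symmetry}, $\Res_{t=x_a}G_i=\Res_{t=-x_a}G_j$. So Lemmas~\ref{lem:poles}(1) and~\ref{lem:opposite} identify this sum with $-\sum_y\Res_{t=y}G_j/((u+y)(v-y))$; when $\theta_i=1$, each of the two sums supplies half of the term $y=0$. Now \eqref{quadratic} follows from \eqref{residue}.

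For \eqref{bb0}, let $c_{ij}=0$. If $j\neq\tau i$, each summand of $B_i(u)$ commutes with each summand of $B_j(v)$, either by Lemma~\ref{lem:exchange} or because both have coefficients in $\K$. If $j=\tau i$, then $\vartheta_j=\wp_j=0$, so $H_j$ has the same finite poles as $G_j$. Hence
\[
X=[B_i(u),B_j(v)]-\oint\frac{H_j(t)}{(u+t)(v-t)}
\]
is a finite sum of simple fractions with poles in $\Lambda_i\times\Lambda_j$. We have $(u-v)X\equiv0$ by \eqref{quadratic}, and $\Lambda_i\cap\Lambda_j=\varnothing$. Lemma~\ref{lem:cancel} gives $X=0$, which is \eqref{bb0}.

\subsection{The Serre relations (\ref{S1})--(\ref{S3})}\label{ssec:serre}
Fix $i\leftrightarrow j$, and put
\[
p_k=u_k-v-\hf\quad(k=1,2),\qquad \mathsf S=\Sym\big[B_i(u_1),[B_i(u_2),B_j(v)]\big].
\]

\begin{prop}\label{prop:identity}
For any two series $B_i,B_j$ with coefficients in a $\bC$-algebra, we have
\begin{multline}\label{identity}
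p_1p_2\,\mathsf S=-R_{ii}(u_1,u_2)B_j(v)\\
+\Sym\big((p_2-1)B_i(u_2)R_{ij}(u_1,v)-p_2R_{ij}(u_1,v)B_i(u_2)\big).
\end{multline}
\end{prop}

\begin{proof}
Write $X_k=B_i(u_k)$ and $Y=B_j(v)$. Then $\mathsf S=\Sym(X_1X_2Y-2X_1YX_2+YX_1X_2)$, and
\[
R_{ii}(u_1,u_2)=\Sym\big((p_1-p_2-1)X_1X_2\big),\qquad R_{ij}(u_k,v)=(p_k+1)X_kY-p_kYX_k.
\]
On the right of \eqref{identity}, the words $X_1X_2Y$, $X_1YX_2$ and $YX_1X_2$ have the coefficients
\[
(p_1-1)(p_2+1)-(p_1-p_2-1)=p_1p_2,\qquad -(p_1-1)p_2-p_2(p_1+1)=-2p_1p_2,\qquad p_1p_2.
\]
The other three words follow by symmetry.
\end{proof}

Let $\mathsf E$ be the series whose coefficient at $u_1^{-s_1}u_2^{-s_2}v^{-s}$, for $s_1,s_2,s>0$, is the relevant one of \eqref{S1}--\eqref{S3}. We must show that $\mathsf S=\mathsf E$. For $a\in\hS_i$ and $b\in\hS_j$, the difference $x_a-x_b$ is not a constant, by \eqref{parity} and because $S_i\cap S_j=\varnothing$. So $p_1p_2$ has no zero on $\Lambda_i\times\Lambda_i\times\Lambda_j$. By Lemma~\ref{lem:cancel}, it is enough to check two things:
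\begin{enumerate}
\item[(a)] $\mathsf E$ is a finite sum of simple fractions with poles in $\Lambda_i\times\Lambda_i\times\Lambda_j$;
\item[(b)] $p_1p_2\,\mathsf E$ is congruent to the right-hand side of \eqref{identity}.
\end{enumerate}

\subsubsection{The case $\tau i\notin\{i,j\}$}
Here $\mathsf E=0$, and $R_{ii}\equiv0$ and $R_{ij}\equiv0$ by \eqref{quadratic}. So (a) and (b) hold.

\subsubsection{The case $\tau i=i$}
For $b\in\hS_j$ and $y=x_b$, put
\[
K_b=\frac{H_i(t)\,\chi_b}{(y+\hf)^2-t^2}.
\]
Lemma~\ref{lem:Hchi} gives $\chi_bH_i(t)=((y-\hf)^2-t^2)K_b$. Hence
\[
[H_i(t),\chi_b]=2yK_b,\qquad y[H_i(t),\chi_b]-[H_i(t),\chi_b]_+=2(t^2-\tfrac14)K_b.
\]
Therefore $[H_i(t),B_j^{(s-1)}]=2\sum_bx_b^{s-1}K_b$. This follows from the first equality when $s>1$, and from the second and \eqref{convention} when $s=1$. Thus
\[
\mathsf E=\sum_{b\in\hS_j}\oint\frac{2tK_b}{(u_1+t)(u_2-t)(v-x_b)}.
\]
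The odd function $G_i$ vanishes at $\pm(y+\hf)$ by Lemma~\ref{lem:poles}(2). So the poles of $2tK_b$ are those of $G_i$, and \eqref{residue} gives (a). By \eqref{substitute}, $p_1p_2$ acts on the $b$-th integrand as $(y+\hf)^2-t^2$, whence
\[
p_1p_2\,\mathsf E\equiv\oint\frac{G_i(t)}{(u_1+t)(u_2-t)}\,B_j(v)\equiv-R_{ii}(u_1,u_2)B_j(v).
\]
Since $R_{ij}\equiv0$, this is (b).

\subsubsection{The case $\tau i=j$}
Here $\hS_i=S_i$. For $a\in S_i$ and $x=x_a$, put
\[
L_a=\frac{G_j(t)\,\chi_a}{(t-x-\hf)(t+x-1)}.
\]
Lemma~\ref{lem:Hchi} gives $\chi_aG_j(t)=(t-x+\hf)(t+x+1)L_a$. Hence $[\chi_a,G_j(t)]=(3t-x)L_a$, and
\begin{equation}\label{L}
(x-t-\tfrac32)\,\chi_aG_j(t)-(x-t-\hf)\,G_j(t)\chi_a=(4t+1)(x-t-\hf)L_a.
\end{equation}
Summing a geometric series, we get $\sum_{m\geqslant0}(3t)^{-m-1}[B_i^{(s+m)},G_j(t)]=\sum_ax_a^{s-1}L_a$. Thus
\[
\mathsf E=\Sym\sum_{a\in S_i}\oint\frac{2L_a}{(u_1+t)(u_2-x_a)(v-t)}.
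\]
By Lemma~\ref{lem:poles}, $G_j$ vanishes at $x+\hf$ and is regular at $1-x\in\Lambda_j$. So the poles of $L_a$ are simple and lie in $\Lambda_j$, and \eqref{residue} gives (a). By \eqref{substitute}, $p_2$ acts on the $a$-th integrand as $x-t-\hf$, and $2p_1$ acts as $-(4t+1)$. Hence \eqref{L} and \eqref{quadratic} give
\begin{align*}
p_1p_2\,\mathsf E&\equiv-\Sym\oint\frac{(p_2-1)B_i(u_2)G_j(t)-p_2G_j(t)B_i(u_2)}{(u_1+t)(v-t)}\\
&\equiv\Sym\big((p_2-1)B_i(u_2)R_{ij}(u_1,v)-p_2R_{ij}(u_1,v)B_i(u_2)\big).
\end{align*}
Since $R_{ii}\equiv0$, this is (b).

All the defining relations of $\Yt_\mu$ hold, and Theorem~\ref{thm:main} is proved. \qed

\begin{rem}
We never used that the Cartan matrix is of finite type. The proof applies to any finite simple graph with an involution, for $\tau$-invariant vectors $\bv,\bw\in\bZ_{\geqslant0}^\I$ such that \eqref{parity} holds and the integers $\langle\mu,\alpha_i\rangle:=\bw_i-\sum_jc_{ij}\bv_j$ are even.
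\end{rem}

\end{document}
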